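\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{center}{\large 2-knots with positive simplicial volume and the virtual domination of 4-manifolds}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\noindent{\small{\bf Abstract} Hyperbolic volume is a basic invariant of classical knots, and it can be recovered from a quandle cocycle. The exterior of a 2-knot is never hyperbolic, and its simplicial volume vanishes for fibered, ribbon and deform-spun 2-knots. In this paper we construct 2-knots with positive simplicial volume and compute this volume exactly. For one of these knots, the manifold obtained by surgery has finite covers dominating every closed oriented 4-manifold. The construction starts from a hyperbolic 4-orbifold with one cusp and two cone points of order five. The knots are smooth in homotopy 4-spheres, hence locally flat in $S^4$.

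\vspace{1mm}
\noindent{\bf MR(2020) Subject Classification} 57K45, 57K40, 57K12, 57M50}

\section{Introduction}

Quandle cocycle invariants were defined for knots and knotted surfaces by J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito \cite{Car2003}, and a version using checkerboard signs was given by Z. Cheng and H. Gao \cite{Che2015}. Each of these invariants evaluates a cohomology class on a fundamental class of the knot. Their strength therefore depends on how complicated this fundamental class can be. For classical knots it carries hyperbolic geometry: A. Inoue and Y. Kabaya \cite{Ino2014} expressed the hyperbolic volume as a quandle cocycle invariant. For 2-knots the best known applications concern twist-spun knots, for example the non-invertibility and the triple point number of the 2-twist spun trefoil \cite{Car2003,Sat2004}. Twist-spun knots are built from 3-manifolds and a circle. One would like to know whether the fundamental class of a 2-knot can carry 4-dimensional hyperbolic geometry.

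The natural test is Gromov's simplicial volume \cite{Gro1982} of the closed 4-manifold $M(K)$ obtained by surgery on the 2-knot $K$. It is positive exactly when some bounded real 4-cocycle of the knot group is nonzero on the fundamental class. There is a good reason to expect it to vanish. The Euler characteristic of $M(K)$ is zero, while a hyperbolic 4-manifold has Euler characteristic proportional to its volume. The simplicial volume does vanish for the standard families of 2-knots, as we recall in Section 2, and we know of no earlier example where it is positive.

In this paper we give such examples. To every nontrivial classical knot $J$ we associate a 2-knot $K_J$ with simplicial volume
\[
\|K_J\|=\frac{8\pi^2}{15\,v_4},
\]
where $v_4$ is the volume of the regular ideal hyperbolic 4-simplex (Theorem \ref{thm:main}). Hence the simplicial volumes of 2-knots are unbounded. When $J$ is the trefoil we prove more: every 4-dimensional integral homology class of every path-connected space has a positive multiple which is the image of the fundamental class of a finite cover of $M(K_J)$ (Theorem \ref{thm:universal}). So, up to finite covers and multiples, a single 2-knot realizes all 4-dimensional homology classes. Colorings by Alexander quandles see none of this, since they do not distinguish $K_J$ from the 2-twist spun figure-eight knot (Proposition \ref{prop:alex}).

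The closest earlier work concerns links of tori and homology spheres. D. Ivan\v{s}i\'c \cite{Iva2004} showed that a hyperbolic 4-manifold $N$ coming from the census of J. Ratcliffe and S. Tschantz \cite{Rat2000} is the complement of five tori in $S^4$. Ratcliffe and Tschantz \cite{Rat2005} obtained aspherical homology 4-spheres by Dehn filling $N$, and K. Fujiwara and J. Manning \cite{Fuj2011} proved that such fillings have positive simplicial volume. All these manifolds have Euler characteristic two. We use the description of $N$ by a colored right-angled polytope, and of its peripheral curves as commutators of meridians, from \cite{Ita2024,Mar2024}. Knot groups which split over a finite group go back to F. Gonz\'alez-Acu\~na and J.M. Montesinos \cite{Gon1978}. Theorem \ref{thm:universal} rests on a theorem of A. Gaifullin \cite{Gai2013} and adapts his method of folding one reflection group onto another.

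Two observations are new. First, $N$ has a symmetry of order five with exactly two fixed points. Removing them from the quotient leaves a manifold with positive simplicial volume and Euler characteristic zero. Second, the two resulting lens space ends can be glued together, and the cusp filled, so that the fundamental group is normally generated by one element.

Our knots are smooth in homotopy 4-spheres, so by Freedman's theorem they are locally flat knots in $S^4$. This is the usual setting for the study of 2-knot groups \cite{Hil2002}. We have not decided whether these homotopy spheres are diffeomorphic to $S^4$, and we make no claim about broken surface diagrams of the knots.

The paper is organized in the following way. Section 2 reviews 2-knots and simplicial volume. In Section 3 we construct the orbifold. Section 4 contains the computation in its fundamental group on which everything else depends. In Section 5 we build the knots and prove the two main theorems. Section 6 describes a second family of examples, which come from closed nonpositively curved orbifolds.

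\section{2-knots and simplicial volume}

We begin by fixing the terminology.

\begin{definition}
A \emph{2-knot} $K$ is a smoothly embedded 2-sphere in a smooth homotopy 4-sphere $\Sigma$. Its \emph{exterior} $X(K)$ is the complement of an open tubular neighborhood, and its \emph{knot manifold} is $M(K)=X(K)\cup(S^1\times D^3)$. The \emph{knot group} is $\pi_1(X(K))\cong\pi_1(M(K))$.
\end{definition}

By \cite{Fre1982} the manifold $\Sigma$ is homeomorphic to $S^4$, so $K$ is also a locally flat sphere in $S^4$. We will produce 2-knots by the following standard device, see \cite{Ker1965,Hil2002}.

\begin{lemma}\label{lem:surgery}
Let $M$ be a closed connected oriented smooth 4-manifold with $\chi(M)=0$. If $\pi_1(M)$ is normally generated by an element $t$, then $M=M(K)$ for a 2-knot $K$ with meridian $t$.
\end{lemma}

\begin{proof}
Represent $t$ by an embedded circle, and replace its neighborhood $S^1\times D^3$ by $D^2\times S^2$. The result is simply connected and has Euler characteristic two, so it is a homotopy 4-sphere. Take $K=\{0\}\times S^2$.
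\end{proof}

For a compact oriented 4-manifold $M$, possibly with boundary, the \emph{simplicial volume} $\|M\|$ is the infimum of the $\ell^1$-norms of the real singular cycles representing the fundamental class in $H_4(M,\partial M;\mathbf{R})$. We need the following facts from \cite{Gro1982}.
\begin{enumerate}
\item[(S1)] A map $(M,\partial M)\to(M',\partial M')$ of degree $d$ gives $\|M\|\geq|d|\,\|M'\|$, with equality for a covering. In particular $\|D^4\|=0$, and $\|S^1\times E\|=0$ for every compact oriented 3-manifold $E$.
\item[(S2)] Suppose all boundary components of $M_1,\dots,M_k$ have amenable fundamental group. Let $M$ be obtained by gluing some of these components in pairs, each glued component being $\pi_1$-injective in its piece. Then $\|M\|=\sum_j\|M_j\|$. A detailed proof is in \cite{Buc2014}.
\item[(S3)] If the interior of $M$ is complete hyperbolic of finite volume, then $\|M\|=\mathrm{vol}(M)/v_4$, see also \cite{Fuj2011}. Moreover $\mathrm{vol}(M)=\frac{4\pi^2}{3}\chi(M)$ by the Gauss--Bonnet formula.
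\item[(S4)] If $M$ is closed, then $\|M\|>0$ if and only if some bounded real 4-cocycle of $\pi_1(M)$ is nonzero on the image of $[M]$ in $H_4(\pi_1(M);\mathbf{R})$.
\end{enumerate}

\begin{definition}
The \emph{simplicial volume} of a 2-knot $K$ is $\|K\|=\|M(K)\|$.
\end{definition}

By (S1) and (S2) we also have $\|K\|=\|X(K)\|$. Here are some known properties of this invariant.
\begin{itemize}
\item $\|K\#K'\|=\|K\|+\|K'\|$. Indeed $M(K\#K')$ is the union of $X(K)$ and $X(K')$ along $S^1\times S^2$.
\item $\|K\|=0$ if $K$ is ribbon. In this case $M(K)$ bounds a 5-manifold with the same fundamental group, so (S4) applies.
\item $\|K\|=0$ if $K$ is fibered, because mapping tori of closed 3-manifolds have zero simplicial volume \cite{Buc2020}. This covers the twist-spun knots and the Cappell--Shaneson knots.
\item $\|K\|=0$ if $K$ is deform-spun, because $M(K)$ is then a 4-dimensional open book \cite{Kas2021}.
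\end{itemize}

\section{A hyperbolic orbifold with two cone points}

Let $P\subset\HH^4$ be the right-angled polytope of finite volume with ten facets \cite{Pot2005,Rat2000}. We recall its structure. The facets are indexed by the two-element subsets of $\Z_5$, and two facets are adjacent if and only if their subsets intersect. There are $30$ two-dimensional faces, $30$ edges, five finite vertices and five ideal vertices $p_i$ $(i\in\Z_5)$. The vertex $p_i$ lies on the six facets whose subsets do not contain $i$. The symmetric group $S_5$ acts on $P$ by isometries, permuting the indices. It fixes an interior point $o$ and acts on $T_o\HH^4$ by its standard 4-dimensional representation.

From now on indices are taken modulo five. Let $s_i$ be the reflection in the facet $\{i-2,i+2\}$, and $u_i$ the reflection in the facet $\{i-1,i+1\}$. These ten involutions generate a right-angled Coxeter group $W$, whose remaining defining relations are
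\begin{equation}\label{eq:cox}
[s_i,s_{i+1}]=1,\qquad [u_i,u_{i+2}]=1,\qquad [s_i,u_j]=1\quad(i\neq j).
\end{equation}
Let $c:W\to(\Z_2)^5$ send both $s_i$ and $u_i$ to the $i$-th basis vector. Put
\[
H=\ker c,\qquad \mu_i=s_iu_i,\qquad a_i=(s_{i-1}s_{i+1})^2,\qquad b_i=(u_{i+2}u_{i+3})^2 .
\]

\begin{lemma}\label{lem:conj}
The reflections $s_i$ and $u_i$ both conjugate $\mu_i$ to $\mu_i^{-1}$. Moreover
\begin{align*}
s_j\mu_is_j&=\mu_i, & u_j\mu_iu_j&=\mu_j^{-1}\mu_i\mu_j & &\text{if } j=i\pm1,\\
u_j\mu_iu_j&=\mu_i, & s_j\mu_is_j&=\mu_j\mu_i\mu_j^{-1} & &\text{if } j=i\pm2.
\end{align*}
The group $H$ is generated by $\mu_1,\dots,\mu_5$, and $b_i=\mu_{i+2}^{-1}\mu_{i+3}^{-1}\mu_{i+2}\mu_{i+3}$.
\end{lemma}

\begin{proof}
The first assertion is clear, and the left column follows from (\ref{eq:cox}). The right column follows from the left one, since $u_j=\mu_j^{-1}s_j$ and $s_j=\mu_ju_j$. Hence the subgroup generated by the $\mu_i$ is normal in $W$. It lies in $H$. In the quotient we have $s_i=u_i$ and all the generators commute, so the quotient has order at most $32$. Thus this subgroup is $H$.

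For the last formula write $k=i+2$ and $l=i+3$. Since $s_k$ commutes with $s_l$ and $u_l$, and $s_l$ commutes with $u_k$, one computes
\[
\mu_k^{-1}\mu_l^{-1}\mu_k\mu_l=u_k(s_ku_ls_ls_k)u_ks_lu_l=u_ku_l(s_lu_ks_l)u_l=(u_ku_l)^2.\qedhere
\]
\end{proof}

Let $N=H\backslash\HH^4$. This is the manifold of \cite{Iva2004,Ita2024,Mar2024}. We verify directly the properties that we use.

\begin{lemma}\label{lem:N}
$N$ is an orientable hyperbolic manifold of finite volume with $\chi(N)=2$. It has five cusps, one for each $p_i$. The cross-section of the $i$-th cusp is a 3-torus, whose fundamental group $Z_i$ has the basis $\mu_i,a_i,b_i$.
\end{lemma}

\begin{proof}
Every finite subgroup of $W$ is conjugate into a subgroup generated by pairwise commuting standard generators \cite{Dav2008}. Since $s_i$ and $u_i$ do not commute, $c$ is injective on such a subgroup. So $H$ is torsion-free. Its elements have even length, so they preserve the orientation. Counting the faces of $P$ gives
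\[
\chi(N)=32\Big(1-\frac{10}{2}+\frac{30}{4}-\frac{30}{8}+\frac{5}{16}\Big)=2 .
\]
The stabilizer of $p_i$ in $W$ is the product of three infinite dihedral groups
\[
W_i=\langle s_i,u_i\rangle\times\langle s_{i-1},s_{i+1}\rangle\times\langle u_{i+2},u_{i+3}\rangle .
\]
Since $c(W_i)=(\Z_2)^5$, exactly one cusp of $N$ lies over $p_i$. The three factors involve disjoint sets of indices. Hence $Z_i=W_i\cap H$ is the product of the kernels of $c$ on the factors, that is $\langle\mu_i\rangle\times\langle a_i\rangle\times\langle b_i\rangle$.
\end{proof}

Let $\rho,\iota\in S_5$ be the isometries given by $i\mapsto i+1$ and $i\mapsto-i$. Both are even permutations, so they preserve the orientation, and $\iota\rho\iota^{-1}=\rho^{-1}$. Conjugation by $\rho$ raises the indices of $s_i,u_i,\mu_i,a_i,b_i$ by one. Define
\[
\Gamma=H\rtimes\langle\rho\rangle,\qquad O=\Gamma\backslash\HH^4=N/\langle\rho\rangle,\qquad w=s_5u_3s_1s_2u_4,\qquad y=w\rho w^{-1}.
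\]
Note that $c(w)=(1,1,1,1,1)$. Therefore $y\rho^{-1}=w(\rho w^{-1}\rho^{-1})$ lies in $H$, and $y\in\Gamma$.

\begin{lemma}\label{lem:O}
The orbifold $O$ has one cusp, with group $Z_1$. It has exactly two singular points, the images of $o$ and $wo$. Their local groups are $\langle\rho\rangle$ and $\langle y\rangle$, and their links are lens spaces $L(5,2)$.
\end{lemma}

\begin{proof}
The five cusps of $N$ are permuted cyclically by $\rho$. The eigenvalues of $\rho$ on $T_o\HH^4$ are the four primitive fifth roots of unity. So $o$ is the only fixed point of $\rho$ in $\HH^4$, and the quotient of a small sphere around $o$ is $L(5,2)$.

The projection $N\to W\backslash\HH^4=P$ is $\rho$-equivariant, so every fixed point of $\rho$ in $N$ lies over $o$. The points over $o$ are indexed by $W/H=(\Z_2)^5$, on which $\rho$ acts by a cyclic shift of the coordinates. The only fixed vectors are $c(1)$ and $c(w)$.
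\end{proof}

Let $A$ be the compact manifold obtained from $O$ by removing an open cusp neighborhood and small open balls around the two singular points. Its boundary consists of a 3-torus $T$ and two lens spaces $L_1$ and $L_2$, which surround the images of $o$ and $wo$. The complement in $\HH^4$ of the removed horoballs and balls is simply connected. Hence $\pi_1(A)=\Gamma$, and the three boundary components are $\pi_1$-injective, with groups $Z_1$, $\langle\rho\rangle$ and $\langle y\rangle$.

\begin{proposition}\label{prop:A}
$\chi(A)=0$ and $\|A\|=8\pi^2/(15v_4)$.
\end{proposition}

\begin{proof}
Let $\overline N$ be the compact core of $N$. The manifold $A$ is covered with degree five by $\overline N$ with two open balls removed. Thus $5\chi(A)=\chi(N)-2=0$. By (S1) and (S2), removing the balls does not change the simplicial volume. So (S3) gives $5\|A\|=\|\overline N\|=8\pi^2/(3v_4)$.
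\end{proof}

\section{Computing a quotient of the orbifold group}

We will glue $L_1$ to $L_2$ in such a way that $\rho$ becomes conjugate to $y^{-1}$. In order to apply Lemma \ref{lem:surgery} we have to know what happens to $\Gamma$ when these two elements are made equal. The first step is to see how $y$ acts on $\mu_1$.

\begin{lemma}\label{lem:y}
$y\mu_1y^{-1}=\mu_5\,\mu_3^{-1}\mu_2\mu_3\,\mu_5^{-1}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:conj}. The letters $s_5,u_3,s_2,u_4$ of $w$ commute with $\mu_1$, and $s_1$ inverts it. Hence $w\mu_1w^{-1}=\mu_1^{-1}$. The letters $u_4$ and $s_1$ commute with $\mu_2$, and $s_2$ inverts it. Hence
\[
w\mu_2w^{-1}=s_5u_3\,\mu_2^{-1}\,u_3s_5=s_5\,\mu_3^{-1}\mu_2^{-1}\mu_3\,s_5=\mu_5\,\mu_3^{-1}\mu_2^{-1}\mu_3\,\mu_5^{-1}.
\]
In the last step we used that $s_5$ acts on both $\mu_2$ and $\mu_3$ as conjugation by $\mu_5$. Finally
\[
y\mu_1y^{-1}=w\rho\,\mu_1^{-1}\rho^{-1}w^{-1}=w\mu_2^{-1}w^{-1}.\qedhere
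\]
\end{proof}

\begin{proposition}\label{prop:collapse}
The quotient of $\Gamma$ by the relation $y=\rho^{-1}$ is cyclic, generated by $\mu_1$. The elements $a_1$ and $b_1$ are trivial in this quotient.
\end{proposition}

\begin{proof}
We work in the quotient. There $y\mu_1y^{-1}=\rho^{-1}\mu_1\rho=\mu_5$, so Lemma \ref{lem:y} gives
\begin{equation}\label{eq:wirt}
\mu_3^{-1}\mu_2\mu_3=\mu_5 .
\end{equation}
It follows from Lemma \ref{lem:conj} that
\[
b_5=\mu_2^{-1}(\mu_3^{-1}\mu_2\mu_3)=\mu_2^{-1}\mu_5 .
\]
Now $b_5$ commutes with $\mu_5$, because both belong to $Z_5$. Therefore $\mu_2$ commutes with $\mu_5$. Conjugating by $\rho^3$, we see that $\mu_5$ commutes with $\mu_3$. So (\ref{eq:wirt}) becomes $\mu_2=\mu_5$, and conjugating by powers of $\rho$ shows that all the $\mu_i$ are equal. Thus the image of $H$ is generated by $\mu_1$.

Since $y\in H\rho$, the relation $\rho y=1$ puts $\rho^2$ in the image of $H$. The same then holds for $\rho=\rho^6$, so the quotient is generated by $\mu_1$.

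It remains to note that $a_1$ and $b_1$ are commutators in $H$. For $b_1$ this is Lemma \ref{lem:conj}. For $a_1$ we use that $u_5$ commutes with $s_2,u_2$, and that $u_2$ commutes with $s_5$:
\[
\mu_5\mu_2\mu_5^{-1}\mu_2^{-1}=s_5(u_5s_2u_2u_5)s_5u_2s_2=s_5s_2(u_2s_5u_2)s_2=a_1 .\qedhere
\]
\end{proof}

\section{2-knots derived from the orbifold}

\subsection{2-knots with positive simplicial volume}

The isometry $w\iota$ sends $o$ to $wo$ and conjugates $\rho$ to $y^{-1}$. So it induces a diffeomorphism $f:L_1\to L_2$. Since $w$ is a product of five reflections, $w\iota$ reverses the orientation of $\HH^4$. Hence $f$ reverses the orientations which $L_1$ and $L_2$ receive as boundary components of $A$. Attach a copy of $L_1\times[0,1]$ to $A$, by the identity at one end and by $f$ at the other. We obtain an oriented manifold $B$ with $\partial B=T$ and
\begin{equation}\label{eq:hnn}
\pi_1(B)=\langle\,\Gamma,t\mid t\rho t^{-1}=y^{-1}\,\rangle .
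\end{equation}

Let $J$ be a nontrivial knot in $S^3$, with exterior $E(J)$, meridian $m$ and preferred longitude $\ell$. Put $V_J=S^1\times E(J)$, and let $z$ be the class of the $S^1$-factor. Glue $V_J$ to $B$ by a diffeomorphism $\partial V_J\to T$ with
\[
m\mapsto b_1,\qquad \ell\mapsto\mu_1,\qquad z\mapsto a_1 .
\]
The result is a closed connected orientable smooth 4-manifold $M_J$.

\begin{theorem}\label{thm:main}
For every nontrivial classical knot $J$ there is a 2-knot $K_J$ with $M(K_J)=M_J$ and meridian $t$. Its simplicial volume is
\[
\|K_J\|=\frac{8\pi^2}{15\,v_4}>0 .
\]
\end{theorem}

\begin{proof}
The manifolds $A$, $V_J$ and $L_1\times[0,1]$ have Euler characteristic zero, and they are glued along closed 3-manifolds. Thus $\chi(M_J)=0$.

The group $\pi_1(M_J)$ is generated by $\Gamma$, $t$ and $\pi_1(V_J)$. Consider its quotient by the normal closure of $t$. By (\ref{eq:hnn}) the relation $y=\rho^{-1}$ holds there. According to Proposition \ref{prop:collapse}, the image of $\Gamma$ is generated by $\mu_1$, and $a_1=b_1=1$. Hence $z=m=1$. As $m$ normally generates $\pi_1(E(J))$, the image of $\pi_1(V_J)$ is trivial. In particular $\mu_1=\ell=1$, and the whole quotient is trivial. Now Lemma \ref{lem:surgery} provides the knot $K_J$.

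Since $J$ is nontrivial, $\partial V_J$ is $\pi_1$-injective in $V_J$. Up to diffeomorphism, $M_J$ is obtained from $A$ and $V_J$ by gluing $L_1$ to $L_2$ and $T$ to $\partial V_J$. All these boundary components are $\pi_1$-injective and have abelian fundamental group. By (S1), (S2) and Proposition \ref{prop:A},
\[
\|M_J\|=\|A\|+\|V_J\|=\frac{8\pi^2}{15\,v_4}.\qedhere
\]
\end{proof}

Together with the facts in Section 2 this gives the following.

\begin{corollary}
The simplicial volumes of 2-knots are unbounded. The group of $K_J$ has a bounded real 4-cocycle which is nonzero on the fundamental class. No connected sum of fibered, ribbon and deform-spun 2-knots has a knot manifold admitting a map of nonzero degree to $M(K_J)$.
\end{corollary}

In contrast, the abelian invariants of $K_J$ are those of a familiar knot.

\begin{proposition}\label{prop:alex}
The Alexander module of $K_J$ is $\Z[t^{\pm1}]/(5,t+1)$. Hence $K_J$ and the 2-twist spun figure-eight knot have the same number of colorings by each finite Alexander quandle.
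\end{proposition}

\begin{proof}
Let $C=A\cup V_J$. In $H_1(C)$ the commutators $a_1,b_1$ vanish, hence so do $z$ and $m$. The longitude $\ell=\mu_1$ vanishes too, and so do its conjugates $\mu_i$. Therefore $H_1(C)$ is generated by $\rho$. The map $\Gamma\to\Gamma/H=\Z_5$ extends over $\pi_1(C)$ by sending $\pi_1(V_J)$ to zero, so $H_1(C)=\Z_5$. The classes of $y$ and $\rho$ in this group agree.

The infinite cyclic cover of $M_J$ is a chain of copies of $C$ glued along lens spaces. By (\ref{eq:hnn}) and the Mayer--Vietoris sequence, its first homology is the cokernel of multiplication by $t+1$ on $\Z_5[t^{\pm1}]$. The 2-twist spun figure-eight knot has the same module, since it is fibered with closed fiber $L(5,2)$ and its monodromy acts by $-1$ on the first homology \cite{Zee1965}. Colorings by Alexander quandles depend only on this module.
\end{proof}

\subsection{Virtual domination of 4-manifolds}

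In this subsection $J$ is the trefoil, and we write $K=K_J$ and $V=V_J$.

\begin{theorem}\label{thm:universal}
Let $Y$ be a path-connected space and $\alpha\in H_4(Y;\Z)$. There are a connected finite cover $\widetilde M\to M(K)$, a map $g:\widetilde M\to Y$ and an integer $k>0$ such that $g_*[\widetilde M]=k\alpha$. In particular every closed connected oriented 4-manifold receives a map of nonzero degree from a finite cover of $M(K)$.
\end{theorem}

First we recall the result of Gaifullin which we use. Let $Q$ be the 4-dimensional permutahedron, a simple polytope. Let $W_Q$ be the right-angled Coxeter group with one generator for each facet of $Q$, two generators commuting when the facets meet. It acts on the manifold
\[
U=(W_Q\times Q)/\!\sim\,,
\]
where $(\gamma,x)\sim(\gamma',x)$ if $\gamma^{-1}\gamma'$ is a product of generators whose facets contain $x$ \cite{Dav2008}. The Tomei manifold is the quotient of $U$ by a certain torsion-free, orientation preserving subgroup of finite index. Gaifullin \cite{Gai2013} proved that for all $Y$ and $\alpha$ as above, some connected finite cover of the Tomei manifold maps to $Y$, carrying its fundamental class to a positive multiple of $\alpha$.

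So it suffices to fix a torsion-free, orientation preserving subgroup $\Lambda\leq W_Q$ of finite index, and to find a finite cover of $M(K)$ with a map of nonzero degree to $\Lambda\backslash U$. The sign of the degree can be corrected afterwards by reversing the orientation of the cover.

For a subgroup $\Delta\leq H$ of finite index, let $\widehat N_\Delta$ be the space obtained from $\Delta\backslash\HH^4$ by adding one point at each cusp. It has a fundamental class, so maps from it to closed oriented 4-manifolds have a degree.

\begin{lemma}\label{lem:fold}
There is a subgroup $\Delta_0\leq H$ of finite index such that, for every subgroup $\Delta\leq\Delta_0$ of finite index, there is a map $\widehat N_\Delta\to\Lambda\backslash U$ of nonzero degree.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of facets of $Q$. The standard cubical subdivision of a simple polytope identifies $Q$ with the set of those $x\in[0,1]^{\mathcal E}$ for which the facets $E$ with $x_E<1$ have a common point. The facet $E$ becomes $\{x_E=0\}$. The formula $d(x)_E=\max(0,2x_E-1)$ defines a map $d:\partial Q\to\partial Q$ homotopic to the identity. It sends the open set $U_E=\{x\in\partial Q: x_E<1/2\}$ into $E$. Identify $\partial Q$ with the unit sphere $S^3\subset T_o\HH^4$ by a homeomorphism, and let $\delta$ be a Lebesgue number of the open cover $\{U_E\}$ of $S^3$.

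Choose $r$ so large that every hyperplane at distance at least $r$ from $o$, together with its boundary at infinity, has visual diameter less than $\delta$. Only finitely many translates of $P$ under $W$ meet the ball of radius $r$ about $o$. Let $R$ be the intersection of all half-spaces which contain these translates and are bounded by mirrors of $W$. Then $R$ is a finite union of translates of $P$. Indeed, a mirror separating $P$ from a translate inside $R$ must separate $P$ from one of the given translates, and there are finitely many such mirrors. Two intersecting mirrors of $W$ are orthogonal. So $R$ is a right-angled polytope, and the reflections in its facets generate a subgroup $W_R\leq W$ of finite index, with fundamental domain $R$.

Let $\overline R$ be $R$ together with its ideal vertices. It is a closed 4-ball, and the visual projection $q:\partial\overline R\to S^3$ is a homeomorphism. Each closed facet $F$ of $\overline R$ has visual diameter less than $\delta$. Choose a facet $\phi(F)$ of $Q$ with $q(F)\subset U_{\phi(F)}$. Extend $d\circ q$ by coning to a map
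\[
h:(\overline R,\partial\overline R)\to(Q,\partial Q).
\]
It has degree one for suitable orientations, and $h(F)\subset\phi(F)$ for every $F$.

Adjacent facets of $R$ go to equal or adjacent facets of $Q$. Hence $\phi$ defines a homomorphism $\phi:W_R\to W_Q$ taking generators to generators. The stabilizer in $W_R$ of any point $x\in\overline R$, ideal or not, is generated by the reflections in the facets containing $x$. Their images under $\phi$ fix $h(x)$. Therefore $(\gamma,x)\mapsto(\phi(\gamma),h(x))$ is a well-defined $\phi$-equivariant map $(W_R\times\overline R)/\!\sim\ \to U$.

Put $\Delta_0=H\cap\phi^{-1}(\Lambda)$. For $\Delta\leq\Delta_0$ of finite index the above map descends to $\widehat N_\Delta\to\Lambda\backslash U$. On both sides a chamber is oriented according to the parity of the length of the group element labelling it, and $\phi$ preserves this parity. So each chamber of $\widehat N_\Delta$ maps to a chamber of $\Lambda\backslash U$ with degree $+1$. The degree of the map is $[W_R:\Delta]/[W_Q:\Lambda]>0$.
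\end{proof}

Next we extend sufficiently deep covers of $A$ to covers of $M(K)$.

\begin{lemma}\label{lem:extend}
Let $\Delta_0\leq H$ have finite index. There are a normal subgroup $\Delta$ of $\Gamma$ of finite index, with $\Delta\leq\Delta_0$, and a connected finite cover $\widetilde M\to M(K)$ in which each component of the preimage of $A$ is the cover of $A$ corresponding to $\Delta$.
\end{lemma}

\begin{proof}
Let $\Delta_1$ be the normal core of $\Delta_0$ in $\Gamma$. Choose an even $n>0$ such that $\mu_1^n,a_1^n,b_1^n\in\Delta_1$, and put
\[
Z(n)=\langle\mu_1^n,a_1^n,b_1^{6n}\rangle\leq Z_1 .
\]
We construct finite quotients of $\Gamma$ and of $\pi_1(V)$ whose kernels both meet $Z_1$ exactly in $Z(n)$.

Add to $W$ the relations $\mu_i^n=a_i^n=b_i^{6n}=1$ for all $i$. Each of the fifteen non-commuting pairs of generators receives exactly one relation, so the result is a Coxeter group $W(n)$, on which $\rho$ acts. The image of $W_1$ is a standard parabolic subgroup of $W(n)$. It is therefore the product of three dihedral groups of orders $2n$, $4n$ and $24n$ \cite{Dav2008}, and the kernel of $Z_1\to W(n)$ is $Z(n)$. Finitely generated Coxeter groups are linear, so $W(n)\rtimes\langle\rho\rangle$ is residually finite. Choose a finite quotient of it into which the image of $W_1$ injects. Let $\Delta_2$ be the kernel of the induced homomorphism on $\Gamma$, and put $\Delta=\Delta_1\cap\Delta_2$. Then $\Delta$ is a torsion-free normal subgroup of $\Gamma$ of finite index, and $\Delta\cap Z_1=Z(n)$.

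The trefoil group is $\langle x_1,x_2\mid x_1x_2x_1=x_2x_1x_2\rangle$, with $m=x_1$ and $\ell^{\pm1}=(x_1x_2)^3x_1^{-6}$. Define
\[
\psi:\pi_1(V)\to SL_2(\Z_{6n})\times\Z_{6n}\times\Z_n
\]
by
\[
x_1\mapsto\Big(\begin{pmatrix}1&1\\0&1\end{pmatrix},1,0\Big),\qquad
x_2\mapsto\Big(\begin{pmatrix}1&0\\-1&1\end{pmatrix},1,0\Big),\qquad
z\mapsto(I,0,1).
\]
The matrix of $(x_1x_2)^3$ is $-I$. Hence
\[
\psi(m^i\ell^{\pm j}z^k)=\Big((-1)^j\begin{pmatrix}1&i-6j\\0&1\end{pmatrix},\,i,\,k\Big).
\]
As $n$ is even, this is trivial if and only if $6n\mid i$, $n\mid j$ and $n\mid k$. So $\ker\psi\cap Z_1=Z(n)$.

Now $\pi_1(M(K))$ is the fundamental group of a graph of groups. The vertex groups are $\Gamma$ and $\pi_1(V)$, they are joined by an edge with group $Z_1$, and there is a loop with group $\Z_5$. Replace these four groups by $\Gamma/\Delta$, $\psi(\pi_1(V))$, $Z_1/Z(n)$ and $\Z_5$. All the edge maps remain injective. Thus $\pi_1(M(K))$ maps onto the fundamental group $G'$ of a finite graph of finite groups. The vertex groups inject into $G'$, and $G'$ has a free normal subgroup of finite index \cite{Ser1980}. The preimage of this subgroup is normal of finite index in $\pi_1(M(K))$, and it meets $\Gamma$ exactly in $\Delta$. Let $\widetilde M$ be the corresponding cover.
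\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take $\Delta_0$ from Lemma \ref{lem:fold}, and then $\Delta$ and $\widetilde M$ from Lemma \ref{lem:extend}. Let $\widetilde A\subset\widetilde M$ be one component of the preimage of $A$. It is $\Delta\backslash\HH^4$ with its cusp neighborhoods and finitely many open balls removed. Collapsing each component of $\partial\widetilde A$ to a point gives a space homeomorphic to $\widehat N_\Delta$.

Choose a tree in $\widehat N_\Delta$ containing all the collapsed points. Since the tree is contractible, the quotient map $\widetilde A\to\widehat N_\Delta$ extends over $\widetilde M$ so that the complement of $\widetilde A$ goes into the tree. The extension carries $[\widetilde M]$ to the fundamental class of $\widehat N_\Delta$. Composing with the map of Lemma \ref{lem:fold} gives a map $\widetilde M\to\Lambda\backslash U$ of nonzero degree, as required.
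\end{proof}

\noindent\textbf{Remark} Theorem \ref{thm:universal}, applied to a closed hyperbolic 4-manifold, gives a second proof that $\|K\|>0$. This proof uses neither the gluing theorem (S2) nor the cusped case of (S3).

\section{On 2-knots and nonpositively curved orbifolds}

We finish with a family of examples in which the piece $V_J$ is not needed. For an integer $n$, glue $T^2\times D^2$ to $B$ so that the boundary of the disk goes to $\mu_1b_1^n$, and call the resulting closed manifold $M_n$. Let $O_n$ be the closed orbifold obtained from $O$ by the same Dehn filling. Thus $M_n$ arises from $O_n$ by removing neighborhoods of the two cone points and identifying the two boundary lens spaces.

\begin{proposition}
For every $n$ there is a 2-knot $K_n$ with $M(K_n)=M_n$. If $|n|$ is sufficiently large, then $O_n$ has a Riemannian orbifold metric of nonpositive curvature, and
\[
0<\|K_n\|\leq\frac{8\pi^2}{15\,v_4}.
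\]
\end{proposition}

\begin{proof}
As before $\chi(M_n)=0$. After killing $t$, Proposition \ref{prop:collapse} shows that the fundamental group is generated by $\mu_1$ and that $b_1=1$. The filling relation then gives $\mu_1=1$. So Lemma \ref{lem:surgery} provides $K_n$.

For large $|n|$ the closed geodesic $\mu_1b_1^n$ on the flat torus $T$ is longer than $2\pi$. By the $2\pi$ theorem in higher dimensions \cite{And2006,Sch1989}, the hyperbolic metric can be changed inside the cusp so that it extends over $T^2\times D^2$ with nonpositive curvature.

Let $N_n$ be the closed manifold obtained by filling the five cusps of $N$ along the curves $\mu_ib_i^n$, so that $O_n=N_n/\langle\rho\rangle$. Fujiwara and Manning \cite{Fuj2011} proved that a filling along closed geodesics longer than $2\pi$ has positive simplicial volume, bounded above by that of the cusped manifold. Hence $0<\|N_n\|\leq\|\overline N\|$. The argument of Proposition \ref{prop:A}, followed by (S2) for the lens spaces, gives $\|M_n\|=\|N_n\|/5$.
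\end{proof}

The lens space in this construction is what reconciles positive volume with zero Euler characteristic. The orbifold $O_n$ has orbifold Euler characteristic $2/5$, and each of its two cone points accounts for $1/5$. The manifolds $M_J$ and $M_n$ (for large $|n|$) have torsion in their fundamental groups, so they are not aspherical. Thus they say nothing about Gromov's question on the simplicial volume and Euler characteristic of aspherical manifolds.

Two questions remain open. The first is whether the homotopy spheres containing $K_J$ and $K_n$ are diffeomorphic to $S^4$. At present we can only conclude that either the standard $S^4$ contains a smooth 2-knot with positive simplicial volume, or the smooth 4-dimensional Poincar\'e conjecture is false. The second is whether a 2-knot with torsion-free group can have positive simplicial volume.

\begin{thebibliography}{99}
\bibitem{And2006}M.T. Anderson. Dehn filling and Einstein metrics in higher dimensions. J. Differential Geom., 73, 2006, 219-261
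\bibitem{Buc2014}M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini, M.B. Pozzetti. Isometric embeddings in bounded cohomology. J. Topol. Anal., 6, 2014, 1-25
\bibitem{Buc2020}M. Bucher, C. Neofytidis. The simplicial volume of mapping tori of 3-manifolds. Math. Ann., 376, 2020, 1429-1447
\bibitem{Car2003}J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito. Quandle cohomology and state-sum invariants of knotted curves and surfaces. Trans. Amer. Math. Soc., 355, 2003, 3947-3989
\bibitem{Che2015}Z. Cheng, H. Gao. Positive quandle homology and its applications in knot theory. arXiv:1403.2554
\bibitem{Dav2008}M.W. Davis. The geometry and topology of Coxeter groups. Princeton University Press, 2008
\bibitem{Fre1982}M.H. Freedman. The topology of four-dimensional manifolds. J. Differential Geom., 17, 1982, 357-453
\bibitem{Fuj2011}K. Fujiwara, J.F. Manning. Simplicial volume and fillings of hyperbolic manifolds. Algebr. Geom. Topol., 11, 2011, 2237-2264
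\bibitem{Gai2013}A. Gaifullin. Universal realisators for homology classes. Geom. Topol., 17, 2013, 1745-1772
\bibitem{Gon1978}F. Gonz\'alez-Acu\~na, J.M. Montesinos. Ends of knot groups. Ann. of Math., 108, 1978, 91-96
\bibitem{Gro1982}M. Gromov. Volume and bounded cohomology. Publ. Math. IH\'ES, 56, 1982, 5-99
\bibitem{Hil2002}J.A. Hillman. Four-manifolds, geometries and knots. Geometry \& Topology Monographs, 5, 2002
\bibitem{Ino2014}A. Inoue, Y. Kabaya. Quandle homology and complex volume. Geom. Dedicata, 171, 2014, 265-292
\bibitem{Ita2024}G. Italiano, B. Martelli, M. Migliorini. Hyperbolic manifolds that fibre algebraically up to dimension 8. J. Inst. Math. Jussieu, 23, 2024
\bibitem{Iva2004}D. Ivan\v{s}i\'c. Hyperbolic structure on a complement of tori in the 4-sphere. Adv. Geom., 4, 2004, 119-139
\bibitem{Kas2021}T. Kastenholz. Simplicial volume of open books in dimension 4. Preprint, 2021
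\bibitem{Ker1965}M. Kervaire. Les n\oe uds de dimensions sup\'erieures. Bull. Soc. Math. France, 93, 1965, 225-271
\bibitem{Mar2024}B. Martelli. Five tori in $S^4$. Preprint, 2024
\bibitem{Pot2005}L. Potyagailo, E. Vinberg. On right-angled reflection groups in hyperbolic spaces. Comment. Math. Helv., 80, 2005, 63-73
\bibitem{Rat2000}J.G. Ratcliffe, S.T. Tschantz. The volume spectrum of hyperbolic 4-manifolds. Experiment. Math., 9, 2000, 101-125
\bibitem{Rat2005}J.G. Ratcliffe, S.T. Tschantz. Some examples of aspherical 4-manifolds that are homology 4-spheres. Topology, 44, 2005, 341-350
\bibitem{Sat2004}S. Satoh, A. Shima. The 2-twist-spun trefoil has the triple point number four. Trans. Amer. Math. Soc., 356, 2004, 1007-1024
\bibitem{Sch1989}V. Schroeder. A cusp closing theorem. Proc. Amer. Math. Soc., 106, 1989, 797-802
\bibitem{Ser1980}J.-P. Serre. Trees. Springer Verlag, 1980
\bibitem{Zee1965}E.C. Zeeman. Twisting spun knots. Trans. Amer. Math. Soc., 115, 1965, 471-495
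\end{thebibliography}
\end{document}
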